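\documentclass[prd,twocolumn,amsfonts,amssymb,amsmath]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\title{Three-family supersymmetric seesaw inflation with conserved $R$-parity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a model of inflation along the $L$-$H_u$ direction of the supersymmetric seesaw model with three families and exact $R$-parity. The K\"ahler potential is flavour blind and has one free parameter. The inflaton aligns with the smallest singular value $y_1$ of the neutrino Yukawa matrix, and the cosmic microwave background (CMB) determines $y_1$. This gives optimal lower bounds on all three right-handed neutrino masses for arbitrary mixing angles and phases, as long as the heaviest mass does not disturb the trajectory. At tree level and for about 55 e-folds, the spectral index grows monotonically with $y_1$ from $0.964$ to $0.973$. The CMB amplitude alone requires the lightest mass to satisfy $M_1\gtrsim10^5$ GeV, and the 2-$\sigma$ range of the spectral index from CMB and DESI data requires $M_1\gtrsim10^7$ GeV. The earlier $R$-parity violating model gives a bound of a few TeV, which depends on the flavour structure. The inflationary energy scale lies below the vacuum cutoff for every $y_1<1$.
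\end{abstract}

\maketitle

\section{Introduction}

The tilt of the primordial spectrum is now known to about three parts in a thousand, which is enough to separate particle physics models of inflation that long looked alike. A recent combination of Planck, ACT and SPT data gives $n_s=0.9701\pm0.0034$, rising to $0.9742\pm0.0030$ when DESI is added \cite{SPT}. An earlier combination gave $0.9682\pm0.0032$ and $0.9728\pm0.0029$, with a tensor-to-scalar ratio $r<0.034$ \cite{Balkenhol}. These measurements are most informative when the inflaton couplings also govern low-energy physics, as in Higgs inflation \cite{Higgs} and its supersymmetric versions \cite{SUSYHiggs}.

A model of this kind was proposed by Arai, Kawai and Okada \cite{AKO}. Their inflaton is the $L$-$H_u$ direction of the minimal supersymmetric Standard Model (MSSM) with right-handed neutrinos, and its quartic coupling is the square of the Dirac Yukawa coupling. The seesaw relation \cite{seesaw} then turned the CMB data into the bound $M_R\gtrsim1$ TeV. With $r<0.034$ their table gives 3--7 TeV. The scenario was developed in \cite{AKO2,KO14,KO21}, and four limitations remain. The bound is a one-family result, and with more families it depends on unknown seesaw parameters \cite{AKO2}. The nonminimal coupling $\xi$ breaks $R$-parity, which generically requires a gravitino lighter than about 1 MeV \cite{KO14}. The vacuum cutoff $M_{\rm P}/\xi$ \cite{unitarity} falls below the inflationary energy scale for $M_R\gtrsim10^{11}$ GeV. Finally, $n_s\lesssim0.965$ for 55 e-folds, about 3-$\sigma$ below the values that include DESI. Recent supersymmetric Higgs models do reach a larger $n_s$ \cite{ACTmodels}, but their inflaton is a Higgs field of an extended gauge group. Other uses of the seesaw sector include sneutrino inflation \cite{MSYY}, A-term inflation \cite{Aterm} and tribrid inflation along $L$-$H_u$ \cite{AN}.

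Here we keep the fields and the superpotential of the seesaw model and remove these limitations by a different choice of K\"ahler potential. The resulting model has the following properties:
(i) $R$-parity is exact;
(ii) the flavour of the inflaton is selected dynamically, and the trajectory is checked against all scalar directions;
(iii) the CMB bounds each of the three right-handed neutrino masses from below, and we show that these bounds are necessary and sufficient;
(iv) $n_s$ reaches $0.973$ and is a monotonic function of the Yukawa coupling;
and (v) the energy scale of inflation is below the cutoff up to the highest seesaw scales.

Several ingredients are borrowed. We avoid the $\eta$ problem with Stewart's form of the K\"ahler potential \cite{Stewart}, whose hyperbolic geometry is that of the $\alpha$-attractors \cite{KLR}. The logarithmic stabiliser term follows \cite{PT}. Inflation along an MSSM direction lifted by a small Yukawa coupling was considered in \cite{KMT}. In one limit our potential becomes that of Lerner and McDonald \cite{LM}, whose prediction $n_s\simeq1-3/(2N_e)$ is known to fit the ACT data \cite{McDonald}. They noted that gauge loops spoil their model when the inflaton is the Higgs field, and suggested supersymmetry as a possible cure. The new results are the three-family model, its stability, and the relations between the CMB and the neutrino spectrum.

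\section{The three-family seesaw model}

The superpotential is
\beq
W=W_{\rm MSSM}+\tfrac12M_{ab}N_aN_b+Y_{ai}N_aX_i,
\label{W}
\eeq
where $X_i\equiv L_iH_u$ and $a,b,i=1,2,3$. The matrices $Y$ and $M$ are complex, with singular values $y_1\le y_2\le y_3$ and $M_1\le M_2\le M_3$. We use units in which $M_{\rm P}=2.44\times10^{18}$ GeV equals one. The $\mu$-term and the soft terms are taken to be far below the Hubble scale $H$ and are dropped. Let $z=(L_i,H_u)$, and let $\sigma$ stand for $Q,u^c,d^c,e^c,H_d$. Our K\"ahler potential, in the Einstein frame, is
\bea
K&=&-\ln(1-s)+\ln\left(1+\frac{Z\,N^\dagger N}{1-s}\right)+\sigma^\dagger\sigma,\label{K}\\
Z&=&1+\frac{s}{\Lambda^2}+\frac{X^\dagger X}{\Lambda^4},\qquad s\equiv z^\dagger z<1.\label{Z}
\eea
It conserves $R$-parity and is invariant under independent $U(3)$ rotations of $L_i$ and $N_a$. The only parameter is $\Lambda$, for which we also use $c\equiv1/(2\Lambda^2)\ge0$. A renormalisable origin of $Z$ is given in Sec.~III.

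We first show that the sneutrinos stay near the origin. Put $G=Z/(1-s)$, $n=GN^\dagger N$ and $DN=dN+N\partial\ln G$. Apart from the flat $\sigma$ part, the K\"ahler metric is
\bea
d\ell^2&=&-\partial\bar\partial\ln(1-s)+\frac{n}{1+n}\,\partial\bar\partial\ln G\nn\\
&&+\frac{G|DN|^2}{1+n}-\frac{G^2|N^\dagger DN|^2}{(1+n)^2}.
\label{metric}
\eea
Since $Z$ is a sum of squared moduli of holomorphic functions, $\partial\bar\partial\ln Z\ge0$. The metric is therefore positive definite everywhere. It is block diagonal in $(dz,DN)$. In terms of $S=\sqrt G\,N$, for which $n=|S|^2$, the second block has inverse $(1+n)(\delta_{ab}+S_a\bar S_b)$, and $\partial K/\partial S_a=\bar S_a/(1+n)$.

At $\sigma=0$ we write $w\equiv W/\sqrt{1-s}=S\cdot F+w_2$, with
\beq
F=\frac{YX}{\sqrt Z},\quad w_2=\tfrac12S\cdot\hat MS,\quad \hat M=\frac{\sqrt{1-s}}{Z}M.
\eeq
The $S$ block contributes
\beq
(1+n)\left(|\partial_Sw|^2+|S\cdot\partial_Sw+w|^2\right)-|w|^2
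\eeq
to the squared norm of the K\"ahler derivative of $w$. The F-term potential $e^K(|DW|^2-3|W|^2)$ is thus
\bea
V_F&=&(1+n)^2\left(|F+\hat MS|^2+|2w+w_2|^2\right)\nn\\
&&-4(1+n)|w|^2+P,
\label{VF}
\eea
where $P\ge0$ comes from the $z$ block and vanishes at $S=0$. Completing the square in $w$ gives
\beq
(1+n)|2w+w_2|^2-4|w|^2\ge-\frac{1+n}{n}|w_2|^2 .
\eeq
Together with $|w_2|^2\le n|\hat MS|^2/4$, this yields
\beq
V_F\ge(1+n)^2|F|^2(1-2\delta|S|),\quad\delta\equiv\frac{\sqrt{1-s}\,M_3}{Z|F|}.
\eeq
For $M=0$ the point $S=0$ is therefore the global minimum in $S$. It has $V_F=|F|^2$, and all sneutrinos have squared masses of at least $2|F|^2=6H^2$. For $M\neq0$ and $|S|\le1/(4\delta)$ we obtain
\beq
V_F\ge|F|^2\left[1-\delta^2+(|S|-\delta)^2\right].
\label{Sbound}
\eeq
If $8\delta^2<1$, there is a minimum with $|S|\le2\delta$, and its energy differs from $|F|^2$ by a fraction of at most $\delta^2$. We set $S=0$ and state below when this is accurate.

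The D-terms vanish, up to a gauge transformation, on
\beq
L_i=\sqrt{\frac s2}\begin{pmatrix}u_i\\0\end{pmatrix},\quad
H_u=\sqrt{\frac s2}\begin{pmatrix}0\\1\end{pmatrix},\quad u^\dagger u=1.
\eeq
Here $X=su/2$ and $Z=p^2$, with $p\equiv1+cs$. The potential factorises,
\beq
V=\langle y^2\rangle\frac{s^2}{4p^2},\qquad\langle y^2\rangle\equiv u^\dagger Y^\dagger Yu .
\label{V}
\eeq
The overall phase of $u$ is the Goldstone direction of an $R$-symmetry of (\ref{W}) and (\ref{K}), and we hold it constant. The remaining kinetic terms are
\beq
-{\mathcal L}_{\rm kin}=\frac{(\partial s)^2}{4s(1-s)^2}+\frac{s\,|\partial u_\perp|^2}{2(1-s)},
\label{kin}
\eeq
where $\partial u_\perp$ is the part of $\partial u$ orthogonal to $u$.

The stationary points of $\langle y^2\rangle$ are the eigenvectors of $Y^\dagger Y$. Around the $k$th of them, the component $u_j$ has
\beq
m_j^2=\frac{2(1-s)}{s}\left(\frac{y_j^2}{y_k^2}-1\right)V .
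\eeq
Only the direction with the smallest singular value is free of flavour tachyons. It is also the attractor. In the eigenbasis, the slow roll equations following from (\ref{V}) and (\ref{kin}) are
\bea
\frac{ds}{d\ln a}&=&-\frac{4(1-s)^2}{p},\label{flow}\\
\frac{d\ln|u_j/u_1|}{d\ln a}&=&-\frac{2(1-s)}{s}\,\frac{y_j^2-y_1^2}{\langle y^2\rangle},
\eea
with $a$ the scale factor. We divide the second equation by the first and use $\langle y^2\rangle\le y_3^2$. As $s$ decreases from an initial value $s_0$, the ratio $|u_j/u_1|$ is then multiplied by at most
\beq
\left[\frac{s}{s_0}\left(\frac{1-s_0}{1-s}\right)^{1+c}\right]^{(y_j^2-y_1^2)/(2y_3^2)} .
\eeq
For $y_j>y_1$ this tends to zero as $s_0\to1$. Any slow roll trajectory with $u_1\ne0$ that starts early enough has $\langle y^2\rangle\to y_1^2$. We assume that the alignment is complete when the CMB scales leave the horizon.

Three groups of scalars remain. The radial partners of the eaten Goldstone bosons have masses of order $g\sqrt{s/(1-s)}\gg H$, where $g$ is an electroweak coupling. They are not displaced, because $V_F$ is even in $|L|^2-|H_u|^2$ at fixed $s$. The fields $\sigma$ multiply $V$ by $e^{\sigma^\dagger\sigma}$. As $W_{\rm MSSM}$ is at least quadratic in $\sigma$, its contribution to their mass matrix is nonnegative, so $m_\sigma^2\ge V=3H^2$.

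The two charged sleptons $E$ orthogonal to the inflaton flavour enter $V$ only through $s$ in (\ref{Z}). They have
\beq
m_E^2=-\frac{2c(1-s)}{p^2}V .
\label{mE}
\eeq
This is negative but small: we shall see that $|m_E^2|<0.03H^2$ at horizon exit. The electromagnetic D-term $e^2D^2/2$ holds these fields near the origin. For canonical fields, $D=|E|^2-\sum q_\sigma|\sigma|^2$ with charges $q_\sigma\le1$, so $|E|^2\le D+|\sigma|^2$. As long as $|m_E^2|\le V$,
\beq
m_E^2|E|^2+V|\sigma|^2+\frac{e^2}{2}D^2\ge-\frac{m_E^4}{2e^2}.
\eeq
The energy they can release is far below $H^4$ and has no effect on the background.

The trajectory is a radial geodesic, so the light transverse modes do not feed the curvature perturbation at linear order during inflation \cite{Gordon}. We are left with one canonical field $\chi$,
\beq
V=\frac{y_1^2s^2}{4(1+cs)^2},\qquad s=\tanh^2\frac{\chi}{\sqrt2}.
\label{V1}
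\eeq

We can now state the condition on the Majorana masses. On the trajectory $\delta^2=(1-s)M_3^2/(p^4V)$. The correction allowed by (\ref{Sbound}) varies on the scale $\Delta s\sim s(1-s)$, whereas $d\ln V/ds=2/(sp)$. The relative change of the slope is therefore of order $p\,\delta^2/(1-s)$, and we require
\beq
M_3^2\ll p^3V
\label{Mcond}
\eeq
during the slow roll. This also ensures $\delta\ll1$.

\section{Cosmological scenario and the mass bounds}

The slow roll parameters of (\ref{V1}) are
\beq
\epsilon=\frac{4(1-s)^2}{sp^2},\qquad\eta=3\epsilon-\frac{2(3-s)(1-s)}{sp}.
\eeq
By (\ref{flow}), the number of e-folds between horizon exit at $s_k$ and the end of the slow roll at $s_*$ is $N_e=\cN(s_k)-\cN(s_*)$, where
\beq
\cN(s)=\int_0^s\frac{(1+ct)\,dt}{4(1-t)^2}=\frac{(1+c)s}{4(1-s)}+\frac c4\ln(1-s).
\label{N}
\eeq
The integral gives $(1-s)/(sp)\le1/(4\cN)$. Hence $\epsilon$ and $|\eta|$ are below one whenever $\cN>3/2$, and $N_e<\cN(s_k)\le N_e+3/2$. The same inequality in (\ref{mE}) gives $|m_E^2|\le3H^2/(2\cN)$, as used above. From now on $s$ and $\cN$ denote the values at horizon exit.

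The amplitude $A_s=V/(24\pi^2\epsilon)$, the index $n_s=1-6\epsilon+2\eta$ and the ratio $r=16\epsilon$ obey
\bea
y_1^2&=&384\pi^2A_s\,\frac{(1-s)^2}{s^3},\label{y1}\\
1-n_s&=&\frac{4(3-s)(1-s)}{sp},\label{ns}\\
\frac{r}{(1-n_s)^2}&=&\frac{4s}{(3-s)^2}.\label{r}
\eea
Neither $c$ nor $\cN$ appears in (\ref{y1}) or (\ref{r}). Thus $(A_s,n_s,r)$ determine $y_1$ with no assumption about reheating, through
\beq
\sqrt s=\frac{\sqrt{(1-n_s)^2+3r}-(1-n_s)}{\sqrt r}.
\eeq

At fixed $\cN$, the index alone is enough. Solving (\ref{N}) for $c$,
\beq
c=\frac{4\cN(1-s)-s}{s+(1-s)\ln(1-s)}.
\label{c}
\eeq
As $\cN$ increases with both $s$ and $c$, the value of $s$ falls from $4\cN/(4\cN+1)$ to zero when $c$ grows from zero to infinity. Substituting (\ref{c}) into (\ref{ns}) gives
\beq
1-n_s=\frac{f(s)}{\cN-h(s)},
\label{ns2}
\eeq
where
\bea
f&=&\frac{3-s}{s^2}\left[s+(1-s)\ln(1-s)\right]\nn\\
&=&\frac32+\sum_{j\ge2}\frac{2(j-1)\,s^j}{j(j+1)(j+2)},\\
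h&=&-\frac{s+\ln(1-s)}{4s}=\frac14\sum_{j\ge1}\frac{s^j}{j+1}.
\eea
All coefficients are positive, so $1-n_s$ increases strictly with $s$. By (\ref{r}) so does $r$, while by (\ref{y1}) $y_1$ decreases. It follows that $n_s$ is a strictly increasing, and $r$ a strictly decreasing, function of $y_1$. The index runs from approximately $1-2/\cN$ at $c=0$ to $1-3/(2\cN)$ as $c\to\infty$. Moreover $(1-s)/s\ge1/(4\cN)$, and (\ref{y1}) gives, for every $c$,
\beq
y_1^2>\frac{24\pi^2A_s}{\cN^2}.
\label{ymin}
\eeq

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c||cccc}
$s$ & $c$ & $y_1$ & $M_1^{\rm min}$ (GeV) & $n_s$ & $10^4r$\\ \hline
$224/225$ & 0 & $1.3\times10^{-5}$ & $9.6\times10^{4}$ & 0.9642 & 12.7\\
0.98 & 3.88 & $5.8\times10^{-5}$ & $2.0\times10^{6}$ & 0.9657 & 11.3\\
0.95 & 12.8 & $1.5\times10^{-4}$ & $1.4\times10^{7}$ & 0.9672 & 9.7\\
0.92 & 23.7 & $2.6\times10^{-4}$ & $4.0\times10^{7}$ & 0.9682 & 8.6\\
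0.80 & 92.0 & $7.9\times10^{-4}$ & $3.8\times10^{8}$ & 0.9705 & 5.7\\
0.50 & 727 & $4.0\times10^{-3}$ & $9.6\times10^{9}$ & 0.9726 & 2.4\\
0.20 & 8330 & $2.5\times10^{-2}$ & $3.9\times10^{11}$ & 0.9731 & 0.74\\
0.05 & $1.67\times10^5$ & 0.24 & $3.5\times10^{13}$ & 0.9732 & 0.16
\end{tabular}
\caption{The parameter $c$, the smallest Yukawa coupling $y_1$, the lower bound on the lightest right-handed neutrino mass, and the CMB observables, for $\cN=56$ and $m_3=0.05$ eV. The entries are values of the closed expressions (\ref{y1})--(\ref{r}), (\ref{c}) and (\ref{M1}).}
\label{table}
\end{center}
\end{table}

We now translate $y_1$ into masses. The light neutrino mass matrix is $m_\nu=v^2Y^TM^{-1}Y$, with $v=\langle H_u\rangle\simeq174$ GeV and singular values $m_1\le m_2\le m_3$. As in \cite{AKO}, we neglect its running between the seesaw and weak scales. For any vector $x$, setting $x'=Yx$, we have $|x'|\ge y_1|x|$ and hence
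\beq
\frac{|m_\nu x|}{|x|}\ge y_1^2v^2\,\frac{|M^{-1}x'|}{|x'|}.
\eeq
Since $y_1>0$, the map $x\mapsto x'$ is invertible and preserves the dimension of subspaces. The min--max characterisation of singular values then gives
\beq
M_1\ge\frac{y_1^2v^2}{m_3},\quad M_2\ge\frac{y_1^2v^2}{m_2},\quad M_3\ge\frac{y_1^2v^2}{m_1}.
\label{bounds}
\eeq
This is a standard type of matrix inequality (see \cite{Besnard} for related ones in the seesaw context). It is useful here because inflation measures precisely $y_1$. In particular, three right-handed neutrinos are needed and the lightest active neutrino must be massive.

The bounds (\ref{bounds}) are also sufficient. Take any positive spectra $m_j$, $M_j$ and any mixing matrix $U$. In the parametrisation of \cite{CI}, consider
\beq
Y(\theta)=v^{-1}\sqrt M\,R(i\theta)\,\Pi\,\sqrt m\,U^\dagger .
\label{CI}
\eeq
Here $M$ and $m$ are diagonal, $\Pi$ is the antidiagonal permutation matrix, and $R(i\theta)$ is a rotation by an imaginary angle in the 1-2 plane. Every $\theta$ gives the same $m_\nu$. At $\theta=0$ we have $y_1^2v^2=\min_jM_jm_{4-j}$. As $\theta\to\infty$, $y_3$ diverges while $|\det Y|$ stays fixed, so $y_1\to0$. By continuity, every value of $y_1$ permitted by (\ref{bounds}) occurs. The value of $y_1$ therefore implies (\ref{bounds}) and nothing more about the heavy spectrum.

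The family (\ref{CI}) also shows why the flavour symmetry of $K$ matters. In the model of \cite{AKO,AKO2} the nonminimal term singles out one lepton flavour, which may be chosen along the largest singular value. However light the right-handed neutrinos are, $\theta$ can then be increased until $y_3$ equals the coupling required by the CMB. In that model the CMB normalisation gives no flavour-independent lower bound.

With $A_s=2.1\times10^{-9}$ \cite{Planck}, Eqs.~(\ref{y1}) and (\ref{bounds}) yield
\beq
M_1\ge4.8\times10^9\mbox{ GeV}\;\frac{(1-s)^2}{s^3}\;\frac{0.05\mbox{ eV}}{m_3}.
\label{M1}
\eeq
The bounds on $M_2$ and $M_3$ are larger by $m_3/m_2$ and $m_3/m_1$. The first of these factors is about 6 for a normal hierarchy.

Table \ref{table} lists the results. We chose $\cN=56$ because the inflaton oscillates in a quartic potential after inflation. For radiation-like expansion and the pivot scale $0.05\mbox{ Mpc}^{-1}$, the standard counting \cite{LL} gives $N_e\simeq61+\frac14\ln(V^2/\rho_{\rm end})\simeq54$--$55$. The condition (\ref{Mcond}) is strongest near the end of the slow roll. One e-fold before the end, $(p^3V)^{1/2}$ is about $1\times10^{13}$, $4\times10^{14}$ and $4\times10^{15}$ GeV for $c=0$, 24 and 727.

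The higher-dimensional operators in (\ref{K}) are suppressed by powers of $\Lambda$ or $M_{\rm P}$, so the vacuum cutoff is of order $\min(\Lambda,M_{\rm P})$. Along the whole trajectory (\ref{V1}),
\beq
V^{1/4}<\left(\frac{y_1^2}{4c^2}\right)^{1/4}=\sqrt{y_1}\,\Lambda ,
\eeq
and $V\ll1$. The energy scale is thus below the cutoff for every $y_1<1$. By (\ref{M1}) and (\ref{y1}), this covers values of $M_1^{\rm min}$ up to $6\times10^{14}$ GeV.

For large $c$ the field value exceeds $\Lambda$, and one may ask why $Z$ has no higher powers. A renormalisable theory gives exactly this form. Introduce vectorlike doublets $A_{ai}$, $B_a$ and singlets $C_{ai}$, with canonical kinetic terms, and replace the Yukawa term in (\ref{W}) by
\bea
W_{\rm UV}&=&\kappa\bar A_{ai}(\Lambda A_{ai}-N_aL_i)+\kappa\bar B_a(\Lambda B_a-N_aH_u)\nn\\
&&+\kappa\bar C_{ai}(\Lambda C_{ai}-L_iB_a)+\Lambda^2Y_{ai}C_{ai}.
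\eea
We take $\Lambda\ll1$ and $y_3\ll\kappa$. The F-terms of the barred fields impose $A=NL/\Lambda$, $B=NH_u/\Lambda$ and $C=NX/\Lambda^2$. The last term then becomes $Y_{ai}N_aX_i$, and the kinetic terms of $N,A,B,C$ add up to $ZN^\dagger N$.

This result holds beyond the expansion in $z/\Lambda$. At $N=A=B=C=0$, the derivatives of the superpotential satisfy, for each $a$,
\beq
W_{N_a}+\frac{W_{A_a}\!\cdot L}{\Lambda}+\frac{W_{B_a}\!\cdot H_u}{\Lambda}+\frac{W_{C_a}\!\cdot X}{\Lambda^2}=(YX)_a ,
\eeq
and the barred fields can give $W_A$, $W_B$, $W_C$ any values. By the Cauchy--Schwarz inequality, the minimum of the F-term potential over the barred fields is exactly $|YX|^2/Z$ in global supersymmetry. The mechanism is akin to mutated hybrid inflation \cite{mutated}.

Since the inflaton carries gauge charges, loops of top and gauge multiplets of mass $m$ could add terms $m^2H^2\ln m^2$ to $V$. We check this at leading logarithmic order. In de Sitter space the squared masses in the one-loop supertrace are shifted by $-2H^2$ for a real scalar, by $+H^2$ per fermionic state, and by $+6H^2$ in total for a massive vector \cite{Markkanen}. Let $\Delta$ be the supersymmetry breaking part of the squared scalar mass. A chiral multiplet then contributes in proportion to $2(\Delta-2H^2)-2H^2$. This vanishes for the fields $\sigma$, which have $\Delta=3H^2$. A massive vector multiplet contributes $6H^2+(\Delta-2H^2)-4H^2=\Delta$, and the $\Delta$ of its scalar is of order $H^2/\cN$. The dangerous terms are therefore absent at leading order in slow roll.

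We estimate the remaining relative correction to the slope as $g^2/[16\pi^2(1-s)]$, up to logarithms and multiplicities. This is a few per cent or less for $s\le0.92$. It is not small in the first row of the table, where the gauge boson masses are several times $M_{\rm P}$. We have not carried out a complete one-loop calculation.

We finally compare with the data. All rows of Table \ref{table} satisfy the limit on $r$. The CMB-only values of $n_s$ allow every $c$ at 2-$\sigma$, and (\ref{ymin}) then gives
\beq
M_1>9.6\times10^4\mbox{ GeV}\left(\frac{56}{\cN}\right)^2\frac{0.05\mbox{ eV}}{m_3}.
\eeq
With DESI included, the lower 2-$\sigma$ edges are $n_s=0.9682$ \cite{SPT} and $0.9670$ \cite{Balkenhol}. By the monotonicity shown above, they require $s\lesssim0.92$ and $s\lesssim0.955$. The corresponding bounds are $4\times10^7$ GeV and $1\times10^7$ GeV, so that
\beq
M_1\gtrsim10^7\mbox{ GeV}.
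\label{main}
\eeq
Only the order of magnitude is meaningful. The first of the two bounds becomes $7\times10^7$, $2\times10^7$ and $1\times10^6$ GeV for $\cN=55$, 57 and 61, and second-order slow roll corrections are comparable to a shift of one or two e-folds. For $y_1\gtrsim1.3\times10^{-3}$ the model lies within 1-$\sigma$ of both values of $n_s$ in \cite{SPT}, with and without DESI. In this region $M_1\gtrsim10^9$ GeV, the scale needed for thermal leptogenesis with hierarchical masses \cite{DI}.

\section{Discussion}

The seesaw mechanism involves masses far beyond the reach of colliders, and its parameters cannot be reconstructed from neutrino oscillations. In the model presented here, the CMB measures one flavour invariant of that sector, the smallest singular value of the Yukawa matrix. The resulting bounds (\ref{bounds}) apply to all three masses and cannot be improved without further input. The bound on $M_1$ exceeds the present-day version of the one in \cite{AKO} by more than an order of magnitude from the amplitude alone, and by more than three orders with the DESI value of the tilt. The model also conserves $R$-parity and stays below its cutoff at high seesaw scales.

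These are tree-level statements about the K\"ahler potential (\ref{K}), just as the bound of \cite{AKO} concerns the one chosen there. They assume flavour alignment and the condition (\ref{Mcond}). If the term $s/\Lambda^2$ in $Z$ is multiplied by $b>0$, then at large $c$ the potential is that of (\ref{V1}) with $c\to c/b$ and $y_1\to y_1/b$. The relation between $n_s$ and $r$ is unchanged, and the mass bounds scale as $b^2$. The stronger bound (\ref{main}) relies on combining the CMB with DESI, and the mild tension between these data sets is not understood \cite{Balkenhol}. We have not computed the reheating temperature or the baryon asymmetry. A high reheating temperature would call for a heavy gravitino or late entropy production \cite{KO21}. The first option is now open, since the gravitino mass is no longer limited by $R$-parity violation.

The model can be tested. It predicts $r<(1-n_s)^2$, with $r\le1.3\times10^{-3}$ and $n_s<0.9733$ for $\cN=56$, whereas the model of \cite{AKO} gives $r\gtrsim3\times10^{-3}$. A detection of tensor modes at that level would rule out the present scenario. A firm measurement of $n_s$ above $0.971$ would instead place all three of its right-handed neutrinos at or above about $10^9$ GeV.

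\begin{thebibliography}{99}

\bibitem{SPT} Y.~Omori {\it et al.}, arXiv:2608.31136.

\bibitem{Balkenhol} L.~Balkenhol {\it et al.}, arXiv:2512.10613.

\bibitem{Higgs} F.~Bezrukov and M.~Shaposhnikov, Phys. Lett. B {\bf 659}, 703 (2008).

\bibitem{SUSYHiggs} M.~B.~Einhorn and D.~R.~T.~Jones, JHEP {\bf 03}, 026 (2010); S.~Ferrara, R.~Kallosh, A.~Linde, A.~Marrani and A.~Van Proeyen, Phys. Rev. D {\bf 83}, 025008 (2011).

\bibitem{AKO} M.~Arai, S.~Kawai and N.~Okada, Phys. Rev. D {\bf 86}, 063507 (2012), arXiv:1112.2391.

\bibitem{seesaw} P.~Minkowski, Phys. Lett. B {\bf 67}, 421 (1977); T.~Yanagida, KEK report 79-18, p.~95 (1979); M.~Gell-Mann, P.~Ramond and R.~Slansky, in {\it Supergravity} (North-Holland, 1979), p.~315.

\bibitem{AKO2} M.~Arai, S.~Kawai and N.~Okada, Phys. Rev. D {\bf 87}, 065009 (2013), arXiv:1212.6828.

\bibitem{KO14} S.~Kawai and N.~Okada, Phys. Lett. B {\bf 735}, 186 (2014), arXiv:1404.1450.

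\bibitem{KO21} S.~Kawai and N.~Okada, arXiv:2111.03645.

\bibitem{unitarity} C.~P.~Burgess, H.~M.~Lee and M.~Trott, JHEP {\bf 09}, 103 (2009); J.~L.~F.~Barb\'on and J.~R.~Espinosa, Phys. Rev. D {\bf 79}, 081302 (2009).

\bibitem{ACTmodels} C.~Pallis, arXiv:2602.22473; N.~Ijaz, Pirzada and M.~U.~Rehman, arXiv:2607.04504.

\bibitem{MSYY} H.~Murayama, H.~Suzuki, T.~Yanagida and J.~Yokoyama, Phys. Rev. Lett. {\bf 70}, 1912 (1993).

\bibitem{Aterm} R.~Allahverdi, A.~Kusenko and A.~Mazumdar, arXiv:hep-ph/0608138.

\bibitem{AN} S.~Antusch and D.~Nolde, arXiv:1306.3501.

\bibitem{Stewart} E.~D.~Stewart, Phys. Rev. D {\bf 51}, 6847 (1995), arXiv:hep-ph/9405389.

\bibitem{KLR} R.~Kallosh, A.~Linde and D.~Roest, JHEP {\bf 11}, 198 (2013).

\bibitem{PT} C.~Pallis and N.~Toumbas, JCAP {\bf 05}, 015 (2016).

\bibitem{KMT} S.~Kasuya, T.~Moroi and F.~Takahashi, arXiv:hep-ph/0312094.

\bibitem{LM} R.~N.~Lerner and J.~McDonald, Phys. Rev. D {\bf 82}, 103525 (2010).

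\bibitem{McDonald} J.~McDonald, arXiv:2506.12916.

\bibitem{Gordon} C.~Gordon, D.~Wands, B.~A.~Bassett and R.~Maartens, Phys. Rev. D {\bf 63}, 023506 (2001).

\bibitem{Besnard} F.~Besnard, arXiv:1611.08591.

\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B {\bf 618}, 171 (2001).

\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), Astron. Astrophys. {\bf 641}, A6 (2020).

\bibitem{LL} A.~R.~Liddle and S.~M.~Leach, Phys. Rev. D {\bf 68}, 103503 (2003).

\bibitem{mutated} E.~D.~Stewart, Phys. Lett. B {\bf 345}, 414 (1995).

\bibitem{Markkanen} T.~Markkanen, S.~Nurmi, A.~Rajantie and S.~Stopyra, JHEP {\bf 06}, 040 (2018).

\bibitem{DI} S.~Davidson and A.~Ibarra, Phys. Lett. B {\bf 535}, 25 (2002).

\end{thebibliography}

\end{document}
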